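\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{algorithm}{Algorithm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\opt}{\textsc{Opt}}
\newcommand{\NP}{{\tt NP}}
\newcommand{\RP}{{\tt RP}}

\title{Learning in Auctions: Tight Bounds for Regret and Envy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A bidder takes part in $T$ rounds of simultaneous second price auctions for $m$ items. Daskalakis and Syrgkanis showed that it is \NP-hard to make his regret inverse-polynomially small. They also showed that for an XOS valuation, given demand and XOS oracles, the weaker measure of \emph{envy} can be brought down to $O(m^2(D+H)/\sqrt T)$ in polynomial time. Here $H$ bounds the bidder's value and $D$ bounds the competing bids. We make both results tight.

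Our main result is a polynomial-time algorithm that uses the same oracles, never overbids, and has envy $O(H\sqrt{\log m/T})$. No algorithm does better, even for a unit-demand bidder. The error is in fact proportional to the value of the benchmark bundle. As a consequence, any number of bidders reach a $1/2-\eps$ fraction of the optimal welfare in $O(\eps^{-2}\log m)$ rounds. The algorithm forecasts trimmed means of the competing bids, which makes one price per item accurate at all scales of value at once.

For regret, the best bound attainable in polynomial time is the trivial one, $H$, for XOS bidders, and is $H/e$ for unit-demand and submodular bidders, unless $\NP\subseteq\RP$. We also show that the XOS oracle is necessary if the bidder may never overbid, and unnecessary if he need only avoid overbidding on average.
\end{abstract}

\section{Introduction}

When many different items are for sale, the simplest thing a seller can do is to auction each one separately and let the buyers assemble their own bundles. The standard model of such a market is the simultaneous second price auction (SiSPA). Every bidder submits one bid for each of $m$ items, and every item goes to its highest bidder at the second highest bid. A non-additive valuation $v$ cannot be expressed in this format. Even so, if no one bids above his value, the welfare at equilibrium is a constant fraction of the optimum for fractionally subadditive (XOS) valuations~\cite{CKS} and for subadditive ones~\cite{FFGL}. Such guarantees extend to repeated auctions in which every bidder has vanishing regret~\cite{ST}.

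To rely on these guarantees, one needs to know that the bidders can compute their bids and that not too many rounds are needed. Daskalakis and Syrgkanis~\cite{DS} gave a negative answer for regret and a positive answer for a relaxation of it, which they called envy. We find the optimal form of both answers. Throughout, $H=v([m])$ is the bidder's value for all the items, and regret and envy are averages over $T$ rounds.

The negative result of~\cite{DS} says that a unit-demand bidder cannot efficiently make his regret smaller than a certain inverse polynomial. This leaves open whether he can reach regret $H/100$, which would serve most purposes. He cannot, and an XOS bidder cannot guarantee anything nontrivial.

\begin{theorem}\label{thm:hard}
Fix $\eps>0$, and let $T$ be any polynomial in the input size. Unless $\NP\subseteq\RP$, no polynomial-time learning algorithm for SiSPAs guarantees regret at most
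\begin{enumerate}
\item[(a)] $(1-\eps)H$ for XOS valuations given by an explicit list of clauses, or
\item[(b)] $(1/e-\eps)H$ for unit-demand valuations with the same value for every item.
\end{enumerate}
This holds against i.i.d.\ vectors of competing bids whose entries take two values. It also holds when the learner and the benchmark are both forbidden to overbid.
\end{theorem}

Part (a) is optimal, since bidding zero has regret at most $H$. Part (b) is optimal when bids are unrestricted: regret $H/e+o(H)$ is attainable for every submodular valuation, provided that the competing bids lie on a known grid (Proposition~\ref{prop:e}).

\subsection{No-Envy Dynamics: Rates and Welfare}

Let $\bar u$ be the bidder's average utility, and let $\hat\theta(S)$ be the average, over the rounds, of the total price that his competitors set for the bundle $S$. His \emph{envy} is the expected amount by which $\max_S(v(S)-\hat\theta(S))$ exceeds $\bar u$. The main positive result of~\cite{DS} is a polynomial-time algorithm for XOS valuations that uses demand and XOS oracles, never overbids, and has envy $O(m^2(D+H)/\sqrt T)$, where $D$ bounds the competing bids. This guarantee is empty for the first $m^4$ rounds. We are not aware of any earlier bound whose dependence on $m$ is better than polynomial.

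\subsubsection{Optimal No-Envy Learning}

Our main theorem replaces $m^2$ by $\sqrt{\log m}$, removes $D$, and replaces $H$ by the value of the benchmark bundle. It allows the demand oracle to be approximate. For $\rho\in(0,1]$, a \emph{$\rho$-demand oracle} takes prices $q$ and returns a bundle $R$ with $v(R)-q(R)\ge\rho v(S)-q(S)$ for all $S$. The usual demand oracle has $\rho=1$.

\begin{theorem}[Main theorem]\label{thm:main}
Let $v$ be XOS, and suppose that we have a $\rho$-demand oracle and an XOS oracle for it. There is a polynomial-time learning algorithm that never overbids and has the following property. Against every adaptive adversary there is a random variable $\gamma\ge0$ with $\E[\gamma]\le23\sqrt{\ln(2m)/T}$ such that
\[
\bar u\ \ge\ (\rho-\gamma)\,v(S)-\hat\theta(S)\qquad\text{for all }S\subseteq[m].
\]
In particular, for $\rho=1$ the envy is at most $23H\sqrt{\ln(2m)/T}$.
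\end{theorem}

Since bidding zero has envy at most $H$, the next theorem shows that this is optimal up to a constant for all $m\ge2$ and all $T$.

\begin{theorem}\label{thm:lower}
For a unit-demand bidder with value $H$ for each of $m\ge2$ items, every algorithm has envy at least $\frac H{12}\min\{1,\sqrt{\lfloor\log_2m\rfloor/T}\}$ on some sequence of competing bids. The algorithm may overbid and may use unlimited computation.
\end{theorem}

For a submodular valuation, value queries simulate both oracles with $\rho=1-1/e$ (Appendix~\ref{app:greedy}). So Theorem~\ref{thm:main} also gives the $(1-1/e)$-approximate guarantee of~\cite{DS} for coverage valuations, now for all submodular valuations and at the logarithmic rate.

The obstacle to a logarithmic rate is one of scale. An item may be worth $H/2$ in one clause of $v$ and $H/m$ in another. Perturbing all prices enough to stabilize the first clause drowns the second, and the demand oracle accepts only one price for each item. We get around this in three steps.
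\begin{enumerate}
\item In each round the bidder draws a vector of \emph{virtual prices} and bids for the bundle he would demand at slightly higher prices. It is enough that he keep two kinds of promise on average. The virtual price of each item should not exceed its real price, and his virtual utility should not exceed his real utility. A given benchmark bundle needs each promise at only one scale, and $O(m\log m)$ pairs of a promise and a scale serve all bundles.
\item We attach to each pair an account that grows when the promise is broken at that scale. If the competing bids come from a known distribution, setting each virtual price to a \emph{trimmed mean} stops every account from growing in expectation, at all scales at once (Lemma~\ref{lem:response}).
\item A minimax argument removes the need to know the distribution. It takes polynomial time because the total wealth of the accounts is a sum of functions of single items (Lemma~\ref{lem:minimax}).
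\end{enumerate}

\subsubsection{Welfare}

The welfare bound of~\cite{DS} has an additive error of order $nm^2H/\sqrt T$ for $n$ bidders. Since our error is multiplicative, $n$ disappears.

\begin{corollary}\label{cor:welfare}
Suppose that all bidders in a repeated SiSPA have XOS valuations and use the algorithm of Theorem~\ref{thm:main}. The expected average welfare is at least $\frac12\big(\rho-23\sqrt{\ln(2m)/T}\big)\opt$. In simultaneous first price auctions, a variant of the algorithm gives the same bound with $1-1/e$ in place of $\frac12$.
\end{corollary}

Thus $O(\eps^{-2}\log m)$ rounds bring the welfare within $\eps\,\opt$ of its limiting guarantee. By comparison, every protocol with polynomial communication needs $\Omega(\log m/\log\log m)$ rounds to reach a constant fraction of the optimum for XOS bidders~\cite{Assadi}.

\subsubsection{Weaker Oracles and Feedback}

Like the algorithm of~\cite{DS}, ours uses an XOS oracle and observes the price of every item. The first assumption cannot be dropped.

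\begin{theorem}\label{thm:oracle}
There is a constant $c>0$ such that the following holds for all large $m$ and all $T$. If an algorithm accesses $v$ by at most $2^{cm}$ value and demand queries, and never overbids on any XOS valuation, then it has envy at least $cH$ on some XOS valuation.
\end{theorem}

The second assumption can be dropped, at a necessary cost in the rate. So can the first, if overbidding is measured only on average. Both measures in the next theorem are defined in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:feedback}
Suppose that an XOS bidder observes only which items he wins and what he pays for each.
\begin{enumerate}
\item[(a)] With demand and XOS oracles, a polynomial-time algorithm that never overbids has fixed-bundle envy $O(H\sqrt{m\log(2T)/T})$. For $m\ge2$, every algorithm that never overbids has worst-case fixed-bundle envy $\Omega(H\min\{1,\sqrt{m/T}\})$.
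\item[(b)] With a demand oracle alone, a polynomial-time algorithm has fixed-bundle envy and average overbid both at most $O(H\sqrt{m\log(2mT)}/T^{1/4})$.
\end{enumerate}
\end{theorem}

We do not close the gap of $\sqrt{\log T}$ in (a), and we do not claim that the rate in (b) is optimal.

\section{Preliminaries}\label{sec:prelim}

Valuations are monotone, with $v(\emptyset)=0$. For a vector $x$ we write $x(S)=\sum_{j\in S}x_j$.

\paragraph{Online bidding.}
We use the model of~\cite{DS}. In round $t$ the bidder chooses $b^t\in\R_+^m$, and an adversary chooses the \emph{thresholds} $\theta^t\in\R_+^m$, which stand for the highest competing bids. The adversary knows the past but not the bidder's random choices in the current round. The bidder wins $X^t=\{j:b_j^t>\theta_j^t\}$ and gets utility $u(b^t,\theta^t)=v(X^t)-\theta^t(X^t)$. Except in Theorem~\ref{thm:feedback}, he then observes $\theta^t$. Let $\bar u$ and $\hat\theta$ be the averages of $u(b^t,\theta^t)$ and $\theta^t$.

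\begin{defn}
The \emph{regret} is $\E[\sup_b\frac1T\sum_tu(b,\theta^t)-\bar u]$. The \emph{envy} is $\E[\max_S(v(S)-\hat\theta(S))-\bar u]$, and the \emph{fixed-bundle envy} is $\max_S\E[v(S)-\hat\theta(S)-\bar u]$. The \emph{average overbid} is $\frac1T\sum_t(b^t(X^t)-v(X^t))$.
\end{defn}

The two kinds of envy agree when the thresholds are fixed in advance.

\paragraph{Clauses.}
A \emph{clause} of $v$ is a vector $a\in\R_+^m$ with $a(X)\le v(X)$ for all $X$. A bid \emph{overbids} if it is not a clause. A clause \emph{supports} $S$ if it vanishes outside $S$ and $a(S)=v(S)$. The valuation is \emph{XOS} if every bundle has a supporting clause, and an \emph{XOS oracle} returns one. For submodular $v$, the marginal values along any ordering of $S$ form such a clause. A bidder who bids a clause $a$ and wins $X$ has utility at least $a(X)-\theta(X)$. Hence, as observed in~\cite{DS},
\begin{equation}\label{eq:g}
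u(a,\theta)\ \ge\ g(a,\theta):=\sum_j(a_j-\theta_j)_+ .
\end{equation}
This holds however ties are broken.

\paragraph{Hedge.}
Consider $K$ rounds, $k$ actions, and payoffs in an interval of length $\Delta$. The Hedge algorithm deterministically chooses a distribution over actions in each round. For every payoff sequence, its total expected payoff is within $\Delta\sqrt{(K\ln k)/2}$ of the total payoff of the best action. If $K$ is unknown, the same holds up to a constant factor~\cite[Chapter~2]{CL}.

\section{Hardness of Approximate No-Regret Learning}\label{sec:hard}

As in~\cite{DS}, we show that bidding well against an explicit distribution is hard, and then transfer this to learning. To obtain the optimal gaps we reduce from label cover.

An instance is a biregular bipartite graph with sides $A$ and $V$, together with a map $\pi_{\alpha w}:\Sigma\to\Sigma'$ for each edge $\alpha w$. A labeling of $A$ by $\Sigma$ and of $V$ by $\Sigma'$ satisfies the edge if $\pi_{\alpha w}$ sends the label of $\alpha$ to the label of $w$. For every $\delta>0$ there are fixed alphabets for which it is \NP-hard to distinguish YES instances, where some labeling satisfies every edge, from NO instances, where no labeling satisfies more than a $\delta$ fraction~\cite{ALMSS,Raz,Feige}.

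Fix an integer $s\ge3$ and take $\delta=s^{-9}$. By taking disjoint copies we may assume that $d:=s|A|\ge s^2$. The items are the triples $(\alpha,i,\sigma)\in A\times[s]\times\Sigma$, and $i$ is the \emph{index} of the item. A \emph{test} consists of a uniform $w\in V$ and independent uniform neighbors $\alpha_1,\dots,\alpha_s$ of $w$. The items $(\alpha_i,i,\sigma)$ are \emph{active} in the test, and the \emph{color} of such an item is $\pi_{\alpha_iw}(\sigma)$.

For a set $B$ of items, let $N_B$ be the number of its active items. Each $\alpha_i$ is uniform in $A$, so $\E N_B=s|B|/d$. We say that $B$ \emph{clashes} if it has two active items with the same color and different indices.

\begin{lemma}\label{lem:clash}
In a NO instance, every $B$ with $|B|\le sd$ clashes with probability at most $2/s$.
\end{lemma}
\begin{proof}
By Markov's inequality, $\Pr[N_B>s^3]\le1/s$. Fix $i<i'$ and consider the following random labeling. Each $\alpha$ gets a uniform $\sigma$ with $(\alpha,i,\sigma)\in B$. Each $w$ picks a uniform neighbor $\alpha'$ and a uniform $\sigma'$ with $(\alpha',i',\sigma')\in B$, and gets $\pi_{\alpha'w}(\sigma')$. An arbitrary label is used if there is nothing to choose from.

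A uniform edge $\alpha w$, together with $\alpha'$, is distributed as $(\alpha_i,w,\alpha_{i'})$. So the expected fraction of satisfied edges is at least $s^{-6}$ times the probability that $N_B\le s^3$ and $B$ clashes at the indices $i,i'$. That probability is therefore at most $s^6\delta=s^{-3}$. Sum over the pairs $i<i'$.
\end{proof}

We treat two regimes together. In the \emph{unrestricted} regime all bids are allowed, and in the \emph{restricted} regime only clauses are. Let $c=1$ for XOS valuations and $c=1/e$ for unit-demand valuations.

\begin{lemma}\label{lem:gap}
For each class and regime there is a rational $\xi\ge0$, depending only on $s$, with the following property. From a label cover instance we can construct in polynomial time a valuation with $H\le1$ and an explicit distribution of thresholds such that $U(b):=\E\,u(b,\theta)$ satisfies:
\begin{itemize}
\item in a YES instance, $U(b)\ge\xi+c-7/s$ for some allowed $b$;
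\item in a NO instance, $U(b)\le\xi$ for every allowed $b$.
\end{itemize}
\end{lemma}
\begin{proof}
A random set $C$ of \emph{cheap} items will have threshold $\tau<1$, and all other items will have threshold $2$. For a bid $b$, let $B=\{j:b_j>\tau\}$ and $\beta=|B|/d$. Winning an item at price $2$ only hurts, so
\[
U(b)\le\E\big[v(B\cap C)-\tau|B\cap C|\big],
\]
with equality if all bids are at most $2$. In the restricted regime we take $\tau=1/(d+1)$. A clause has $b([m])\le1$, which forces $\beta\le1$.

In a YES instance, let $B^*$ be the $d$ items $(\alpha,i,\sigma)$ for which $\sigma$ is the label of $\alpha$ in a satisfying labeling. In each test, $B^*$ has one active item of each index, and these all have the same color. The benchmark $b^*$ bids only on $B^*$. It bids $1$ per item in the unrestricted regime and $1/d$ per item in the restricted regime.

\emph{XOS valuations.} Call $(\alpha,i,\sigma)$ and $(\alpha',i',\sigma')$ compatible if $i\ne i'$ and $\pi_{\alpha w}(\sigma)=\pi_{\alpha'w}(\sigma')$ for every common neighbor $w$ of $\alpha$ and $\alpha'$. Let $v(X)=\max_Y|X\cap Y|/s$, where $Y$ ranges over the sets of pairwise compatible items. These have at most $s$ elements, so there are polynomially many. The cheap items are the active items of a random test. In the unrestricted regime we take $\tau=1/s^2$.

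In a YES instance, a subset of $B^*$ that meets $k$ indices has value $k/s$ and at most $kd/s$ elements. So $b^*$ is allowed, and $U(b^*)=1-s\tau\ge1-1/s$.

In a NO instance, $v(B\cap C)\le1/s$ unless $B$ clashes. So $U(b)\le3/s$ if $\beta\le s$, by Lemma~\ref{lem:clash}. If $\beta>s$, we are in the unrestricted regime and $\tau\,\E|B\cap C|=\tau s\beta>1$, so $U(b)<0$. Take $\xi=3/s$.

\emph{Unit-demand valuations.} Let $v(X)=1$ for all nonempty $X$. We use a partition gadget in the style of Feige~\cite{Feige}. Draw a test and a uniform function $f:\Sigma'\to[s]$. An item is cheap if it is active and $f$ maps its color to its index. Thus $\E|B\cap C|=\beta$. In the unrestricted regime we take a rational $\tau\in[1/e,1/e+1/s]$.

In a YES instance $b^*$ is allowed, and exactly one item of $B^*$ is cheap. So $U(b^*)=1-\tau$.

Consider a NO instance and $\beta\le3$. Given a test in which $B$ does not clash, $B\cap C$ is empty exactly when $f$ avoids one specified value at each of at most $N_B$ colors. By Jensen's inequality, Lemma~\ref{lem:clash} and $(1-1/s)^{s-1}\ge1/e$,
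\[
\Pr[B\cap C=\emptyset]\ \ge\ (1-1/s)^{s\beta}-2/s\ \ge\ e^{-\beta}(1-1/s)^3-2/s\ \ge\ e^{-\beta}-5/s .
\]
Hence $U(b)\le1-e^{-\beta}-\tau\beta+5/s$. In the restricted regime this is at most $1-1/e+5/s$, while $1-\tau\ge1-1/s$. In the unrestricted regime it is at most $1-2/e+5/s$, because $e^{-\beta}+\beta/e\ge2/e$, while $1-\tau\ge1-1/e-1/s$. A bid with $\beta>3$ is allowed only in the unrestricted regime, where it has $U(b)\le1-3/e<0$. The gap is at least $1/e-6/s$ in both regimes, which leaves room for a rational $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Suppose that an algorithm has regret at most $(c-\eps)H$, and take $s\ge\max\{3,14/\eps\}$. Run it on $T$ independent samples from the distribution of Lemma~\ref{lem:gap}, and accept if $U(b^t)>\xi$ for some $t$. The distribution has polynomial support, so $U$ can be computed exactly. NO instances are never accepted.

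In a YES instance, $\theta^t$ is independent of $b^t$, so $\frac1T\sum_t\E\,U(b^t)=\E\bar u\ge\xi+\eps/2$. Since $U\le1$ and $\xi\ge0$, we accept with probability at least $\eps/2$. Repetition puts label cover in \RP.
\end{proof}

The matching algorithm for part (b) combines known techniques. We prove it in Appendix~\ref{app:greedy}.

\begin{proposition}\label{prop:e}
Let $v$ be submodular, and let the thresholds take values in a known finite set $\Theta$. There is an algorithm that uses value queries, runs in time polynomial in $m$, $|\Theta|$ and $T$, and has regret at most $H/e+O(mH\sqrt{\log(2m|\Theta|)/T})$. It may overbid.
\end{proposition}

\section{No-Envy Learning at the Optimal Rate}\label{sec:main}

Let $\nu_j=v(\{j\})$. Items with $\nu_j=0$ add nothing to any bundle, so we discard them. Fix $\eps\le1/4$ with $1/\eps$ an integer.

\subsection{Plans and Accounts}

Let $\Gamma_j$ be the set of multiples of $\eps\nu_j/m$ in $[0,\nu_j]$, and let $\Gamma=\prod_j\Gamma_j$. Given $\theta$, we obtain $z\in\Gamma$ by rounding each $\min\{\theta_j,\nu_j\}$ up to $\Gamma_j$. Every clause has $a_j\le\nu_j$, and $\nu_j\le v(S)$ for $j\in S$. Therefore
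\begin{equation}\label{eq:round}
g(a,\theta)\ge g(a,z)\qquad\text{and}\qquad z(S)\le\theta(S)+\eps v(S).
\end{equation}

\begin{defn}
A \emph{plan} $P$ consists of a clause $a$, \emph{promises} $y_0,\dots,y_m\ge0$, and \emph{caps} $r_0,\dots,r_m\ge0$, where $r_0=a([m])$. Its \emph{outcomes} at $z\in\Gamma$ are $x_0=g(a,z)$ and $x_j=z_j$ for $j\in[m]$. The plan is \emph{good} if
\begin{equation}\label{eq:good}
y_0\ \ge\ (1-2\eps)\rho\,v(X)-\sum_{j\in X}y_j\qquad\text{for all }X\subseteq[m].
\end{equation}
\end{defn}

Here $y_j$ is the virtual price of item $j$, and $y_0$ is the virtual utility. We want the outcome $x_i$ to be at least the promise $y_i$ on average, for each $i$.

With $L=\lceil\log_2m\rceil$, define the sets of scales
\[
C_j=\{2^{-\ell}\nu_j:0\le\ell\le L\}\quad(j\in[m]),\qquad C_0=\{2^\ell\nu_j:j\in[m],\ 0\le\ell\le L\}.
\]
An \emph{account} is a pair $k=(i,c)$ with $0\le i\le m$ and $c\in C_i$. There are at most $2m(L+1)\le2m^2$ accounts. When plan $P$ meets $z$, the wealth of account $k$ is multiplied by
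\begin{equation}\label{eq:phi}
\phi_k(P,z)=\left(1+\frac{\eps\min\{y_i,c\}}{c}\right)\left(1-\frac{\eps\min\{x_i,r_i\}}{c+\eps r_i}\right)>0 .
\end{equation}
Whatever the caps are, broken promises make the account grow.

\begin{lemma}\label{lem:growth}
For every account $k=(i,c)$ we have $\ln\phi_k(P,z)\ge\frac\eps c\big(\min\{y_i,c\}-x_i\big)-\eps^2/2$.
\end{lemma}
\begin{proof}
For the first factor, use $\ln(1+w)\ge w-\eps^2/2$ for $0\le w\le\eps$. With $x=\min\{x_i,r_i\}$, the second factor is at least $1-\frac{\eps x}{c+\eps x}=(1+\eps x/c)^{-1}\ge e^{-\eps x_i/c}$.
\end{proof}

\subsection{One Plan for All Scales}

The next lemma is the heart of the proof. The plan that it constructs does not depend on the scale $c$.

\begin{lemma}\label{lem:response}
Let $Z$ be a random element of $\Gamma$ with known marginals. With one call to each oracle, we can compute a good plan $P$ such that $\E\,\phi_k(P,Z)\le1$ for every account $k$.
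\end{lemma}
\begin{proof}
We first show that it suffices to have
\begin{equation}\label{eq:trim}
\E\min\{x_i,r_i\}\ \ge\ y_i+\eps r_i\qquad(0\le i\le m).
\end{equation}
Let $w=\min\{y_i/c,1\}$. Then $\frac{y_i+\eps r_i}{c+\eps r_i}\ge w$. So \eqref{eq:trim} gives $\E\,\phi_k\le(1+\eps w)(1-\eps w)\le1$ for every scale $c$.

For $j\in[m]$, set
\[
y_j=\max_{r\ge0}\big(\E\min\{Z_j,r\}-\eps r\big)\ \ge0,
\]
and let $r_j$ be a maximizer. The function being maximized is piecewise linear with breakpoints in $\Gamma_j$, and it decreases beyond $\nu_j$. So we can take $r_j\in\Gamma_j$. Now \eqref{eq:trim} holds with equality for $i=j$. (The number $y_j$ is the expectation of $Z_j$ after its top $\eps$ of probability mass is moved to zero.)

Call the $\rho$-demand oracle at the prices $y_j/(1-2\eps)$, and let $R$ be the answer. Let $a$ be a clause supporting $R$, and set
\[
r_0=v(R),\qquad y_0=(1-2\eps)v(R)-\sum_{j\in R}y_j .
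\]
The guarantee of the oracle, multiplied by $1-2\eps$, is \eqref{eq:good}. Taking $X=\emptyset$ shows that $y_0\ge0$. By the definition of $y_j$ with $r=a_j$, we have $\E\min\{Z_j,a_j\}\le y_j+\eps a_j$. Hence
\[
\E\,g(a,Z)=\sum_{j\in R}\big(a_j-\E\min\{Z_j,a_j\}\big)\ \ge\ (1-\eps)v(R)-\sum_{j\in R}y_j=y_0+\eps r_0 .
\]
Since $g(a,Z)\le r_0$, this is \eqref{eq:trim} for $i=0$.
\end{proof}

\begin{lemma}\label{lem:minimax}
Given a probability vector $\pi$ over the accounts, we can compute in polynomial time good plans $P_1,\dots,P_K$ such that
\[
\frac1K\sum_{\kappa=1}^K\sum_k\pi_k\,\phi_k(P_\kappa,z)\ \le\ 1+\eps^2\qquad\text{for all }z\in\Gamma .
\]
\end{lemma}
\begin{proof}
Let $\Psi(P,z)=\sum_k\pi_k\phi_k(P,z)$. The first factor in \eqref{eq:phi} lies in $[1,2]$ and does not depend on $z$. For an account $(j,c)$ with $j\ge1$, the second factor is $1$ minus a function of $z_j$ with values in $[0,1]$. For an account $(0,c)$ we have $x_0\le r_0$, so the second factor is
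\[
1-\sum_j\frac{\eps(a_j-z_j)_+}{c+\eps r_0},
\]
and each term of the sum lies in $[0,1]$. Therefore
\[
\Psi(P,z)=\Psi_0(P)+\sum_j\Psi_j(P,z_j),\qquad\text{where }-2\le\Psi_j\le0\text{ for }j\in[m].
\]

Run one copy of Hedge for each item $j$, with action set $\Gamma_j$, for $K=\lceil8m^2\eps^{-4}\ln(1+m/\eps)\rceil$ steps. In step $\kappa$, approximate the current distribution of each copy within total variation $\eps^2/(4m)$ by a distribution whose probabilities have $O(\log(m/\eps))$ bits. Let $Z^\kappa$ be drawn from the product of these approximations. Obtain $P_\kappa$ from Lemma~\ref{lem:response}, so that $\E\,\Psi(P_\kappa,Z^\kappa)\le1$. Then give copy $j$ the payoffs $\Psi_j(P_\kappa,\cdot)$.

Each copy has average regret at most $\eps^2/(2m)$. The approximation changes each of its expected payoffs by at most $\eps^2/(2m)$. Summing over the items gives, for every $z\in\Gamma$,
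\[
\frac1K\sum_\kappa\Psi(P_\kappa,z)\ \le\ \frac1K\sum_\kappa\E\,\Psi(P_\kappa,Z^\kappa)+\eps^2\ \le\ 1+\eps^2 .
\]
Each plan is computed from the short approximations and the oracle answers, so all numbers have polynomial length.
\end{proof}

\subsection{The Algorithm}

\begin{algorithm}\label{alg:main}
Give every account wealth $w_k=1$. In each round $t$:
\begin{enumerate}
\item Apply Lemma~\ref{lem:minimax} with $\pi$ proportional to $w$.
\item Draw $P^t$ uniformly from $P_1,\dots,P_K$, and bid its clause $a^t$.
\item Observe $\theta^t$, round it to $z^t\in\Gamma$, and multiply each $w_k$ by $\phi_k(P^t,z^t)$.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algorithm bids only clauses. We prove the bound with $\bar u$ replaced by the average $\bar g$ of $g(a^t,\theta^t)$, which is stronger by \eqref{eq:g}. Bars denote averages over the rounds.

\emph{No account grows large.} Given the past, $\theta^t$ is independent of the draw of $P^t$. By Lemma~\ref{lem:minimax}, the expected total wealth grows by a factor of at most $1+\eps^2$ in each round. Let $\Lambda=\ln(1+\sum_kw_k)$ after round $T$. Then
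\begin{equation}\label{eq:Lambda}
\E\,e^\Lambda\le4m^2e^{\eps^2T},\qquad\text{and so}\qquad\E\Lambda\le2\ln(2m)+\eps^2T .
\end{equation}
Put $\Delta=\eps/2+\Lambda/(\eps T)$. Every account ends with $\ln w_k\le\Lambda$. Summing Lemma~\ref{lem:growth} over the rounds gives
\begin{equation}\label{eq:kept}
\overline{\min\{y_i,c\}}\ \le\ \bar x_i+c\Delta\qquad\text{for every account }(i,c).
\end{equation}

\emph{Choosing scales for a bundle.} For $S=\emptyset$ the theorem only requires $\bar g\ge0$. Fix $S\ne\emptyset$, and let $a^*$ support it. For $j\in S$, let $c_j$ be the smallest element of $C_j$ that is at least $a_j^*$. Then $c_j\le2a_j^*+\nu_j/m$, and so
\[
\sum_{j\in S}c_j\le3v(S).
\]
If $j$ maximizes $\nu_j$ over $S$, then $\nu_j\le v(S)\le m\nu_j$. So some $c_0\in C_0$ satisfies $v(S)\le c_0\le2v(S)$.

\emph{Comparing with the bundle.} In any round, apply \eqref{eq:good} to $X=\{j\in S:y_j\le c_j\}$. Since $v(X)\ge a^*(X)\ge v(S)-\sum_{j\in S\setminus X}c_j$, we get
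\[
y_0\ \ge\ (1-2\eps)\rho\,v(S)-\sum_{j\in S}\min\{y_j,c_j\}.
\]
The right side is at most $v(S)\le c_0$, so it is also a lower bound on $\min\{y_0,c_0\}$. Average this over the rounds. Using \eqref{eq:kept} for the accounts $(0,c_0)$ and $(j,c_j)$, and \eqref{eq:round} at both ends, we obtain
\begin{align*}
\bar g\ \ge\ \bar x_0
&\ \ge\ (1-2\eps)\rho\,v(S)-\sum_{j\in S}\overline{\min\{y_j,c_j\}}-c_0\Delta\\
&\ \ge\ (1-2\eps)\rho\,v(S)-\bar z(S)-5\Delta\,v(S)\\
&\ \ge\ (\rho-3\eps-5\Delta)\,v(S)-\hat\theta(S).
\end{align*}
So we may take $\gamma=3\eps+5\Delta$, which does not depend on $S$. By \eqref{eq:Lambda},
\[
\E\gamma\ \le\ 10.5\,\eps+\frac{10\ln(2m)}{\eps T}.
\]

Let $\zeta=\sqrt{\ln(2m)/T}$. If $\zeta\le1/4$, choose $\eps=1/\lceil1/\zeta\rceil\in[0.8\zeta,\zeta]$, which gives $\E\gamma\le23\zeta$. Otherwise bid zero and take $\gamma=1$.
\end{proof}

The guarantee also holds with high probability. By Markov's inequality and \eqref{eq:Lambda}, with probability at least $1-\delta$ we have $\gamma\le23\zeta+7\ln(1/\delta)/(\zeta T)$.

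\subsection{The Rate Is Optimal}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $H=1$ and $\theta_j^t=3/4-\sigma_j^t/4$, where the $\sigma_j^t$ are independent uniform signs. A bid that exceeds $1$ on some item always wins that item, so its expected utility is at most $1/4$. Any other bid, if it exceeds $1/2$ on exactly $q$ items, has expected utility $1-2^{-q}-q/4\le1/4$. Thus $\E\bar u\le1/4$. The best singleton gives a benchmark of $1/4+\frac1{4T}\max_j\sum_t\sigma_j^t$.

Let $k=\min\{T,\lfloor\log_2m\rfloor\}$, and split the rounds into $k$ blocks, each of length at least $T/(2k)$. Hold a knockout tournament among $2^k$ items. In stage $i$, the item with the larger sum of signs in block $i$ advances, with ties broken by position in the bracket. Which stage-$i$ match the champion comes from is independent of the signs in block $i$. So the champion's sum in a block of length $h$ is distributed as the larger of two independent sums of $h$ signs. Its expectation is half the expected absolute value of a sum of $2h$ signs, which is at least $\sqrt h/2$ by Khintchine's inequality.

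Hence $\E\max_j\sum_t\sigma_j^t\ge\sqrt{kT/8}$, and the envy is at least $\frac1{12}\sqrt{k/T}$. By averaging, some fixed sequence of thresholds attains this.
\end{proof}

\subsection{Welfare}

\begin{proof}[Proof of Corollary~\ref{cor:welfare}]
We follow the argument of~\cite{DS}. Let $(S_i)$ be an optimal allocation, and let $\bar\rho=\rho-23\sqrt{\ln(2m)/T}$. In every round, the thresholds $\theta_i$ faced by the bidders satisfy $\sum_i\theta_i(S_i)\le\sum_j\max_ib_{ij}$. Let $B$ be the expected average of the right side. Summing Theorem~\ref{thm:main} over the bidders gives
\[
\sum_i\E\bar u_i+B\ \ge\ \bar\rho\,\opt .
\]
The welfare is at least the total utility. It is also at least the sum of the winning bids, since nobody overbids. This proves the first claim.

For first price auctions, let $\lambda=1-1/e$. Each bidder feeds $\theta/\lambda$ to Algorithm~\ref{alg:main}. When it outputs $a$, he bids $\xi a$, where $\xi$ has density $1/(1-\xi)$ on $[0,\lambda]$, as in~\cite{ST}. His expected utility over $\xi$ is at least
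\[
\sum_j\E\big[(1-\xi)a_j\mathbf 1\{\xi a_j>\theta_j\}\big]=\sum_j(\lambda a_j-\theta_j)_+=\lambda\,g(a,\theta/\lambda).
\]
We proved Theorem~\ref{thm:main} for $\bar g$, so $\sum_i\E\bar u_i+B\ge\lambda\bar\rho\,\opt$. Now $B$ is the revenue, so the left side is the welfare.
\end{proof}

\section{No-Envy Learning with Weaker Oracles and Feedback}\label{sec:weak}

In this section we prove Theorem~\ref{thm:feedback}. The proof of Theorem~\ref{thm:oracle} is in Appendix~\ref{app:oracle}.

Scale the valuation so that $H=1$. For a \emph{supply} vector $x$ with positive entries, consider the linear program that maximizes $\E_{R\sim\lambda}v(R)$ over distributions $\lambda$ with $\Pr[j\in R]\le x_j$ for all $j$. A demand oracle separates its dual, and also simulates value queries~\cite{BN}. So in polynomial time we can find an optimal $\lambda$ supported on at most $m+1$ bundles, together with prices $p\ge0$ such that
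\begin{equation}\label{eq:LP}
\E_{R\sim\lambda}v(R)=\max_S\big(v(S)-p(S)\big)+\sum_jx_jp_j .
\end{equation}
In particular $\sum_jx_jp_j\le1$.

\begin{algorithm}\label{alg:supply}
Split time into $J$ blocks of equal length, fix $\eta\le1/2$, and start with $x_j=1$ for all $j$. In each block:
\begin{enumerate}
\item Compute $\lambda$ and $p$ for the current supply.
\item In each round, draw $R\sim\lambda$ and submit a bid $b$ that vanishes outside $R$ and has $b(R)=v(R)$.
\item Let $\ell_j$ be the average of $\min\{b_j,\theta_j\}$ over the block, and let $h_j=x_jp_j-\ell_j$. Replace $x_j$ by $x_j/(1-\eta h_j)$.
\end{enumerate}
\end{algorithm}

The bidder observes $\min\{b_j,\theta_j\}$: it is his payment if he wins item $j$, and his own bid if he loses it. The update is mirror ascent with the logarithmic barrier~\cite{FLLST}.

\begin{lemma}\label{lem:supply}
However the bids in step 2 are chosen, the fixed-bundle envy is at most $\frac{m\ln(1+\eta J)}{\eta J}+2\eta$ plus the expected average overbid.
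\end{lemma}
\begin{proof}
In a round where the bidder wins $X$, his utility is $v(R)-\sum_j\min\{b_j,\theta_j\}-(b(X)-v(X))$. Fix $S$. By \eqref{eq:LP}, the expected average utility in a block, plus the expected average overbid in it, is at least
\begin{equation}\label{eq:block}
\E\Big[v(S)-p(S)+\sum_jh_j\Big].
\end{equation}
Since $\sum_jx_jp_j\le1$ and $\sum_j\ell_j\le1$, we have $|h_j|\le1$ and $\sum_jh_j^2\le2$.

Let $Y_j>0$ be the final value of $1/x_j$. Below, sums without an index run over the blocks. The update multiplies $1/x_j$ by $1-\eta h_j$, and $-\ln(1-w)\le w+w^2$ for $|w|\le1/2$. Hence
\[
\sum h_j\ \ge\ -\frac{\ln Y_j}{\eta}-\eta\sum h_j^2,\qquad\text{and also}\qquad Y_j=1+\eta\sum\Big(\frac{\ell_j}{x_j}-p_j\Big).
\]
In each round $\min\{b_j,\theta_j\}\le\mathbf 1\{j\in R\}\min\{1,\theta_j\}$, and $R$ is independent of $\theta$ given the past. So $\E[\ell_j/x_j]$ is at most $1$, and is at most the expected average of $\theta_j$ over the block.

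For $j\notin S$ we use $\E\ln Y_j\le\ln\E Y_j\le\ln(1+\eta J)$. For $j\in S$ we use $-\ln Y_j\ge1-Y_j$, which gives $\E[-\ln Y_j]/\eta\ge\E[\sum p_j-J\hat\theta_j]$. Substitute these bounds into the average of \eqref{eq:block} over the blocks. The prices $p(S)$ cancel, and the lemma follows.
\end{proof}

To keep the numbers short, round $p$ and $\ell$ down to multiples of $1/(mT)$ before the update. This preserves the bounds on $h_j$ and $\ell_j$ used above, and it lowers \eqref{eq:block} by at most $2/T$.

\begin{proof}[Proof of Theorem~\ref{thm:feedback}]
Take a rational $\eta$ of order $\sqrt{m\log(2J)/J}$. If this exceeds $1/2$, bidding zero meets the claimed bounds. Otherwise the first two terms in Lemma~\ref{lem:supply} add up to $O(\sqrt{m\log(2J)/J})$.

(a) Take $J=T$, and let $b$ be a clause supporting $R$. The overbid is never positive, which gives the upper bound.

For the lower bound, take a unit-demand bidder with value $1$ and thresholds in $\{1/2,1\}$. A clause exceeds $1/2$ on at most one item and never exceeds $1$. So the bidder faces an $m$-armed bandit with rewards $1-\theta_j^t\in\{0,1/2\}$. For binary rewards, every bandit algorithm has average regret at least $\frac1{20}\min\{1,\sqrt{m/T}\}$ on some fixed sequence~\cite[Theorem~5.1]{ACFS}.

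(b) Use blocks of length $\lfloor\sqrt T\rfloor$, and bid zero in the leftover rounds. At the start of a block, create one copy of Hedge for each nonempty $R$ in the support of $\lambda$, with the items of $R$ as its actions. When $R$ is drawn, let $b$ be $v(R)$ times the current distribution of its copy. Then give payoff $1$ to the items that are lost and $0$ to those that are won.

Suppose that $R$ is drawn $n_R$ times in the block, and let $a$ be a clause supporting $R$, which the algorithm does not know. Summing over these rounds, the regret bound against the distribution $a/v(R)$ gives
\[
\sum b(R\setminus X)\ \ge\ \sum a(R\setminus X)-O\big(\sqrt{n_R\log(2m)}\big).
\]
Since $a(R)=b(R)$ and $a(X)\le v(X)$, the total overbid in these rounds is $O(\sqrt{n_R\log(2m)})$. At most $m+1$ bundles are used in a block. By the Cauchy--Schwarz inequality, the average overbid is therefore $O(\sqrt{m\log(2m)}/T^{1/4})$. Lemma~\ref{lem:supply} now bounds the envy.
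\end{proof}

Part (b) is enough for welfare. The proof of Corollary~\ref{cor:welfare} uses no-overbidding only to bound the winning bids by the welfare. So with demand oracles alone, the average welfare is at least $(1/2-o(1))\opt$ as $T$ grows.

\section{Further Related Work}

The closest work is~\cite{DS}, from which we take the model, the notion of envy, inequality~\eqref{eq:g}, and the idea of transferring hardness from offline bidding. Cai and Papadimitriou~\cite{CP} proved hardness results for Bayesian SiSPAs. Dud\'ik et al.~\cite{Dudik} obtained vanishing regret in SiSPAs given an oracle for optimal bidding, the problem that Lemma~\ref{lem:gap} shows to be hard to approximate. Thang~\cite{Thang} gave a $1/2$-approximate no-envy algorithm for submodular valuations in a bandit version of the problem.

Algorithm~\ref{alg:main} is an approachability strategy~\cite{Blackwell}. Using a response to a known distribution in place of a projection follows Bernstein and Shimkin~\cite{BS}. Forecasting so that betting accounts cannot grow is the idea of defensive forecasting~\cite{VTS}, and solving a zero-sum game with Hedge is due to Freund and Schapire~\cite{FS}. Regret bounds proportional to the scale of the benchmark were studied, for explicitly listed experts, by Bubeck et al.~\cite{BDHN}. What is new here is the combination of the factor~\eqref{eq:phi} with trimmed means, which lets a single demand query serve all scales. Rubinstein and Singla~\cite{RS} also run one learner per item for XOS buyers, for the different purpose of learning posted prices from samples.

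The guarantee of $1-1/e$ times a submodular value minus a linear cost is due to Sviridenko, Vondr\'ak and Ward~\cite{SVW}, and an online version is due to Harvey, Liaw and Soma~\cite{HLS}. So for submodular bidders our contribution is the rate and not the factor. Approximate demand oracles were studied by Cai, Thomas and Weinberg~\cite{CTW}. The number of rounds needed for an efficient allocation was studied as a communication problem by Dobzinski, Nisan and Oren~\cite{DNO} and by Assadi~\cite{Assadi}. There the bidders cooperate, whereas each of ours keeps his own guarantee against arbitrary opponents.

\appendix

\section{Omitted Proofs from Section~\ref{sec:hard}}\label{app:greedy}

We use the distorted greedy algorithm of Harshaw et al.~\cite{HFWK}, made online in the manner of Streeter and Golovin~\cite{SG}.

Let $f$ be monotone and submodular with $f(\emptyset)=0$, and let $q\ge0$ be a vector of costs. Add to the ground set a null element with no value and no cost. For any sequence of elements $\omega_1,\dots,\omega_m$, put $R_i=\{\omega_1,\dots,\omega_i\}$, $\beta_i=(1-1/m)^{m-i}$ and
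\[
G_i(\omega)=\beta_i\big(f(R_{i-1}\cup\{\omega\})-f(R_{i-1})\big)-q_\omega .
\]
Let $R^*$ have at most $m$ elements. Pad it with nulls to a list of length $m$, and let $G_i^*$ be the average of $G_i$ over this list. Submodularity gives $G_i^*\ge\frac1m[\beta_i(f(R^*)-f(R_{i-1}))-q(R^*)]$. Also
\[
\beta_if(R_i)-\beta_{i-1}f(R_{i-1})-q_{\omega_i}=G_i(\omega_i)+\frac{\beta_i}mf(R_{i-1}).
\]
Summing over $i$ and using $\frac1m\sum_i\beta_i\ge1-1/e$, we get
\begin{equation}\label{eq:greedy}
f(R_m)-q(R_m)\ \ge\ (1-1/e)f(R^*)-q(R^*)-\sum_i\big(G_i^*-G_i(\omega_i)\big).
\end{equation}
Taking $f=v$ and choosing each $\omega_i$ to maximize $G_i$ gives a $(1-1/e)$-demand oracle.

\begin{proof}[Proof of Proposition~\ref{prop:e}]
The elements are the pairs $(j,\vartheta)$ with $j\in[m]$, $\vartheta\in\Theta$ and $\vartheta<H$. Such a pair stands for a bid just above $\vartheta$ on item $j$, and it wins in round $t$ if $\theta_j^t\le\vartheta$. Let $f^t(R)$ be the value of the set of items won by elements of $R$, which is a monotone submodular function. Let $q^t_{(j,\vartheta)}$ be $\theta_j^t$ if the pair wins and $0$ otherwise.

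Submitting the highest bid of $R$ on each item yields utility at least $f^t(R)-q^t(R)$. Conversely, winning an item at a price of at least $H$ never helps. So for every fixed bid there is a set $R^*$, with at most one element per item, such that the bid has utility at most $f^t(R^*)-q^t(R^*)$ in every round.

Run $m$ copies of Hedge over the elements. In round $t$, copy $i$ draws $\omega_i$, we submit the bid given by $R_m$, and copy $i$ receives the payoffs $G_i$ defined by $f^t$ and $q^t$. These lie in $[-H,H]$ and do not depend on its own current draw. Sum \eqref{eq:greedy} over the rounds. For every $R^*$, the last term is at most the total realized regret of the copies, whose expectation is $O(mH\sqrt{T\log(2m|\Theta|)})$. The remaining loss is $f^t(R^*)/e\le H/e$ per round.
\end{proof}

\section{Omitted Proofs from Section~\ref{sec:weak}}\label{app:oracle}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
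We construct a valuation for which small envy requires bids with a large sum, but for which queries cannot establish that any such bid is safe.

Let $h_0$ be a sufficiently large constant, and put $d=2^{h_0}$, $K=d^2$ and $\beta=290/K$. Up to fewer than $d$ worthless items, which we ignore, split the items into equal parts $M_1,\dots,M_d$. Let $x_i(A)=|A\cap M_i|/|M_i|$ and $\psi(y)=1-(1+y)^{-2}$. Define
\[
F_h(A)=\frac1d\sum_{i=1}^d\psi\big(2^hx_i(A)\big),\qquad f_h=\Big(1-\frac hK\Big)F_h,\qquad v=\max_{h\in\{0,\dots,K\}}f_h .
\]
The function $\psi$ is increasing and concave with $\psi(0)=0$. So each $f_h$ is monotone and submodular, and $v$ is XOS with $H\le1$.

\emph{Step 1: bids with a small sum leave constant envy.}
We have $H\ge f_{h_0}([m])\ge1-(h_0+1)/K$. Suppose that $x_i(A)\le2/d$ for some $i$. If $h\ge h_0+1161$, then $f_h(A)\le1-(h_0+1161)/K$. For smaller $h$ we have $2^hx_i(A)\le2^{1162}$, so
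\[
f_h(A)\ \le\ 1-d^{-1}(1+2^{1162})^{-2}.
\]
Since $K=d^2$, this too is at most $1-(h_0+1161)/K$ when $h_0$ is large enough. Hence $v(A)\le H-4\beta$.

In each round, let the adversary pick a uniform part, and set threshold $\beta d/m$ on its items and $0$ on the rest. The benchmark is at least $H-\beta$. A bid with $b([m])\le\beta$ exceeds $\beta d/m$ on at most $m/d$ items. So with probability at least $1/2$ it wins at most a $2/d$ fraction of the chosen part, and its expected utility is at most $H-2\beta$. An algorithm that submits only such bids has envy at least $\beta$.

\emph{Step 2: valuations that are hard to tell from $v$.}
For $W\subseteq[m]$, let $v_W(A)$ be the maximum of $a(A)$ over the clauses $a$ of $v$ with $a(W)\le\beta/2$. Then $v_W$ is XOS, $v_W\le v$, and $v_W(W)\le\beta/2$. We claim that for every fixed $A$ and a uniformly random $W$,
\begin{equation}\label{eq:same}
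\Pr[v_W(A)\ne v(A)]\le e^{-\Omega(m)} .
\end{equation}

Choose $h<K$ with $f_h(A)=v(A)$, which is possible because $f_K=0$. Since $f_h(A)\ge f_{h+1}(A)$,
\[
\Big(1-\frac hK\Big)\big(F_{h+1}(A)-F_h(A)\big)\ \le\ \frac{F_{h+1}(A)}K\ \le\ \frac1K .
\]
Concavity and the inequality $\psi'(y/3)\le6^3\psi'(2y)$ give, for all $y\ge0$,
\[
\psi(y)-\psi(y/3)\ \le\ \tfrac23y\,\psi'(y/3)\ \le\ 144\,y\,\psi'(2y)\ \le\ 144\big(\psi(2y)-\psi(y)\big).
\]
Call part $i$ large if $x_i(A)\ge2^{-K}/(2K)$. A large part contains $\Omega(m)$ items of $A$. By Hoeffding's inequality, with probability $1-e^{-\Omega(m)}$ every large part has $x_i(A\setminus W)\ge x_i(A)/3$. Every other part has $\psi(2^hx_i(A))\le1/K$, because $\psi(y)\le2y$. On this event,
\[
f_h(A)-f_h(A\setminus W)\ \le\ \frac{144}K+\frac1K=\frac\beta2 .
\]
Order $A$ with the items of $W$ last, and let $a$ be the vector of marginal values of $f_h$ along this order. It is a clause of $f_h$, hence of $v$. It has $a(A)=v(A)$ and $a(W)\le\beta/2$. This proves \eqref{eq:same}.

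\emph{Step 3: the algorithm must keep its bids small.}
Fix a demand oracle for $v$. If it returns $A$ at some prices and $v_W(A)=v(A)$, then $A$ is also demanded under $v_W$ at those prices, because $v_W\le v$. Let the oracle for $v_W$ return the same set as the oracle for $v$ whenever that set is demanded.

Consider a run of the algorithm on $v$, with its coins and the thresholds fixed, in which it submits a bid with $b([m])>\beta$. The run involves at most $2^{cm}$ queried or returned sets. For small enough $c$, \eqref{eq:same} shows that $v_W$ agrees with $v$ on all of them with probability greater than $1/2$. In that case the run on $v_W$ is identical. By the symmetry between $W$ and its complement, with probability at least $1/2$ we have
\[
b(W)\ \ge\ b([m])/2\ >\ \beta/2\ \ge\ v_W(W).
\]
So there is a $W$ for which the same run occurs on $v_W$ and overbids.

There are finitely many sets $W$. An algorithm that never overbids must therefore have $b^t([m])\le\beta$ for all $t$, almost surely, when it is run on $v$. By Step 1 its envy is at least $\beta\ge\beta H$. Taking $c\le\beta$ completes the proof.
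\end{proof}

\end{document}
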